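\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\optlp}{\mathrm{OPT}_{\mathrm{LP}}}
\newcommand{\sat}{\mathrm{SAT}}
\newcommand{\E}{\mathbb{E}}

\title{\bf A Short Proof of the Approximation Guarantee\\for Robotaxi Assignment Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent In a robotaxi assignment game, a leader assigns its vehicles to $n$ riders, a follower replies with an assignment of its own, and every rider takes the closer vehicle. The main theorem of Caragiannis, Kollias, Roghani, Schild, and Sinop states that a natural LP rounding algorithm finds a deterministic strategy with payoff at least $n\bigl(1-\sqrt{2(n-\opt)/(n+1)}\bigr)$ for the leader. We prove this theorem, for the same algorithm, by sorting the LP variables of the follower's vehicles and adding up one counting inequality per threshold. The proof needs neither the dual program nor the Cauchy--Schwarz inequality. It gives a slightly stronger bound, which is exactly tight with respect to the LP. As a complement, we derive both hardness results of the same paper from one short reduction.
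\end{abstract}

\section{Introduction}

A robotaxi platform decides centrally which vehicle picks up which rider. When two platforms serve one city, this decision is exposed to competition, since a rider who is offered a distant vehicle can be won over by a rival with a closer one. Caragiannis, Kollias, Roghani, Schild, and Sinop~\cite{CKRSS} model the situation as a zero-sum Stackelberg game. The leader announces a matching of its fleet to the riders, and the follower then matches its own fleet so as to take away as many riders as it can.

The question is how well the leader can do in polynomial time if it must announce a single matching. The main theorem of~\cite{CKRSS} analyzes the following procedure: solve a linear programming relaxation, write the solution as a lottery over matchings, and keep the best matching in the lottery. To our knowledge, the proof given there is the only one available. It passes to a dual program, builds a dual solution from the follower's best responses to all matchings in the lottery, splits the resulting probabilities according to the rank of the leader's vehicle, and applies the Cauchy--Schwarz inequality twice.

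\subsection{Our contribution and techniques}

Our contribution is a direct proof of this theorem (Theorem~\ref{thm:main} below). The relaxation gives a weight to each of the follower's robotaxis. We concede the $k-1$ heaviest robotaxis, which can steal at most $k-1$ riders. A rider is threatened by the remaining robotaxis only if the \emph{closest} of them is a threat, and the probability of that event is bounded by a single constraint of the relaxation. This gives one linear inequality for each $k$. The sum of these inequalities says that the number $s$ of riders lost by the algorithm satisfies
\[
s(s+1)\leq 2n\,(n-\optlp),
\]
where $\optlp$ is the value of the relaxation. The theorem follows in one line. Moreover, the gap instances of~\cite{CKRSS} satisfy this bound with equality for every $n$ and $s$.

Counting the riders threatened by a set of robotaxis also shortens the two hardness proofs of~\cite{CKRSS}, and we include this as a secondary result. One reduction replaces two, and it needs neither a blow-up of the instance nor a normal form for the leader's strategies. We do not revisit the dynamic program or the experiments of~\cite{CKRSS}.

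\subsection{Related work}

The game, the relaxation, the algorithm, the gap instances, and the statements of Theorems~\ref{thm:main} and~\ref{thm:hard} are all due to~\cite{CKRSS}. Their analysis, like ours, relies on the fact that the threats to a fixed rider are ordered by distance. Rounding a fractional vertex cover at a threshold goes back to Hochbaum~\cite{Hochbaum}, and averaging over thresholds is a standard device. Our step is to apply it to the follower's side alone and to let the lottery take care of the riders.

Games in which two matchings compete for agents have been studied earlier in mixed strategies. Examples are the popular mixed matchings of Kavitha, Mestre, and Nasre~\cite{KMN} and the matching duel of Ahmadinejad et al.~\cite{ADHLMS}. Immorlica et al.~\cite{IKLMPT} solve the related ranking duel by linear programming and the Birkhoff--von Neumann decomposition.

Our reduction modifies the \textsc{Max-3-Lin(2)} gadgets of~\cite{CKRSS}. We analyze it through sets of mutually consistent local assignments, in the manner of Feige et al.~\cite{FGLSS}.

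\subsection{Roadmap}

Section~\ref{sec:prelim} defines the game and the relaxation. Section~\ref{sec:apx} proves the main theorem and then discusses tightness and the additive error. Section~\ref{sec:hard}, which is independent of Section~\ref{sec:apx}, contains the reduction. Section~\ref{sec:open} concludes.

\section{Preliminaries}\label{sec:prelim}

We keep the notation of~\cite{CKRSS}. A game has a set $X$ of riders, a set $Y$ of robotaxis owned by the leader, and a set $Z$ of robotaxis owned by the follower, all of size $n$. Rider $i$ is at distance $d(i,j)\geq 0$ from robotaxi $j$. The leader picks a perfect matching $M$ between $X$ and $Y$, and we write $M(i)$ for the robotaxi of rider $i$. The follower then picks a perfect matching between $X$ and $Z$. It steals the riders to whom it offers a strictly closer robotaxi, and the leader keeps the others.

The \emph{stealing graph} $G(M)$ joins $i\in X$ to $\ell\in Z$ whenever $d(i,\ell)<d(i,M(i))$. Let $\nu(M)$ be the size of a maximum matching in $G(M)$. Since every matching between $X$ and $Z$ extends to a perfect one, a best response steals exactly $\nu(M)$ riders. The \emph{Stackelberg payoff} of $M$ is therefore $n-\nu(M)$, and $\opt$ denotes its maximum over all $M$. For $W\subseteq Z$, let $N_M(W)$ be the set of riders that have a neighbor in $W$ in the graph $G(M)$.

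With $D_{i,\ell}=\{j\in Y: d(i,\ell)<d(i,j)\}$, the relaxation is
\begin{align}
\text{maximize}\quad & n-\sum_{i\in X}u_i-\sum_{\ell\in Z}v_\ell \tag{LP}\label{lp}\\
\text{subject to:}\quad & \sum_{j\in D_{i,\ell}}x_{i,j}\leq u_i+v_\ell \qquad \forall i\in X,\ \ell\in Z,\label{eq:cover}\\
& x=(x_{i,j})_{i\in X,\,j\in Y}\text{ is doubly stochastic},\qquad u,v\geq 0.\nonumber
\end{align}
Its optimal value is denoted by $\optlp$.

We use two classical theorems, both of which are also used in~\cite{CKRSS}. K\H{o}nig's theorem~\cite{Konig} says that a maximum matching and a minimum vertex cover of a bipartite graph have the same size. The Birkhoff--von Neumann theorem~\cite{Birkhoff}, in its algorithmic form, says that a rational doubly stochastic $n\times n$ matrix can be written in polynomial time as a convex combination of at most $n^2$ permutation matrices.

For any strategy $M$, let $x$ be its permutation matrix and let $(u,v)$ be the indicator vector of a minimum vertex cover of $G(M)$. This solution is feasible for~\eqref{lp} and, by K\H{o}nig's theorem, has value $n-\nu(M)$. Hence $\optlp\geq\opt$.

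\section{The approximation guarantee}\label{sec:apx}

The algorithm of~\cite{CKRSS} is the following.
\begin{enumerate}
\item Find an optimal solution $(x,u,v)$ of~\eqref{lp}.
\item Write $x$ as a convex combination of a collection $\mathcal{M}$ of perfect matchings.
\item Output a matching $M^*\in\mathcal{M}$ for which $\nu$ is smallest.
\end{enumerate}

\begin{theorem}[{\cite[Theorem~1]{CKRSS}}]\label{thm:main}
The algorithm takes polynomial time, and the Stackelberg payoff of its output satisfies
\[
n-\nu(M^*)\geq n\cdot\left(1-\sqrt{\frac{2\,(n-\opt)}{n+1}}\right).
\]
\end{theorem}

The running time is polynomial because the algorithm solves one linear program of polynomial size, computes one Birkhoff--von Neumann decomposition, and finds at most $n^2$ maximum bipartite matchings. The payoff guarantee comes from the next lemma, which holds for any choice of the solution and of the decomposition.

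\begin{lemma}\label{lem:main}
The number $s=\nu(M^*)$ satisfies $s(s+1)\leq 2n\,(n-\optlp)$.
\end{lemma}

\begin{proof}
Number the follower's robotaxis so that $v_1\geq\dots\geq v_n$. Draw $M\in\mathcal{M}$ at random according to the coefficients of the decomposition, so that $\Pr[M(i)=j]=x_{i,j}$. Constraint~\eqref{eq:cover} then says that $(i,\ell)$ is an edge of $G(M)$ with probability at most $u_i+v_\ell$.

Fix $k\in\{1,\dots,s\}$ and let $W=\{k,\dots,n\}$. The graph $G(M)$ always has a matching of size $s$, and at most $k-1$ of its edges use robotaxis outside $W$. Hence $|N_M(W)|\geq s-k+1$.

On the other hand, fix a rider $i$ and let $\ell$ be a robotaxi of $W$ closest to $i$; this choice does not depend on $M$. Then $i\in N_M(W)$ if and only if $(i,\ell)$ is an edge of $G(M)$, which has probability at most $u_i+v_\ell\leq u_i+v_k$. Therefore
\begin{equation}\label{eq:threshold}
s-k+1\;\leq\;\E\,|N_M(W)|\;\leq\;\sum_{i\in X}u_i+n\,v_k.
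\end{equation}
Summing over $k=1,\dots,s$ and using $s\leq n$ and $u,v\geq 0$, we get
\[
\frac{s(s+1)}{2}\;\leq\; n\sum_{i\in X}u_i+n\sum_{\ell\in Z}v_\ell\;=\;n\,(n-\optlp).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $s\leq n$ and $\optlp\geq\opt$, Lemma~\ref{lem:main} gives
\[
\frac{n+1}{n}\,s^2\;\leq\; s(s+1)\;\leq\; 2n\,(n-\opt),
\]
that is, $s\leq n\sqrt{2(n-\opt)/(n+1)}$.
\end{proof}

This completes the proof of the main theorem. The rest of the section records some by-products.

\subsection{The guarantee in expectation}

The analysis in~\cite[Lemma~2]{CKRSS} also bounds the expected loss $\mu=\E[\nu(M)]$ of the random matching, and so does ours. We always have $|N_M(W)|\geq\nu(M)-k+1$, so~\eqref{eq:threshold} holds for every $k\leq n$ with $\mu$ in place of $s$. Summing up to $q=\lceil\mu\rceil\leq n$ gives
\[
n\,(n-\optlp)\geq\sum_{k=1}^{q}(\mu-k+1)=\frac{\mu(\mu+1)}{2}+\frac{(q-\mu)(1-q+\mu)}{2}\geq\frac{\mu(\mu+1)}{2}\geq\frac{n+1}{2n}\,\mu^2,
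\]
which implies their bound.

\subsection{The integrality gap}

The instances of~\cite[Lemma~3]{CKRSS} were used there to show that the guarantee in terms of $\optlp$ is tight up to an additive $1/2$. They show that Lemma~\ref{lem:main} is exactly tight.

Let $0\leq s\leq n$ and place all riders at the origin of the real line. The leader has $n-s$ robotaxis at $1$ and one at each of $3,5,\dots,2s+1$. The follower's robotaxi $\ell$ is at $2\ell$, for $\ell=1,\dots,n$. Every strategy $M$ has $\nu(M)=s$: the riders served from $1$ are safe, and the rider served from $2\ell+1$ can be stolen by robotaxi $\ell$ for each $\ell\leq s$. Since $|D_{i,\ell}|=\max\{0,s-\ell+1\}$, the solution
\[
x_{i,j}=\frac1n,\qquad u_i=0,\qquad v_\ell=\frac{\max\{0,s-\ell+1\}}{n}
\]
is feasible. Its value is $n-s(s+1)/(2n)$, so equality holds in Lemma~\ref{lem:main}.

\subsection{The additive error}

Lemma~\ref{lem:main} also bounds the distance between the algorithm's payoff $n-s$ and the optimum:
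\[
\opt-(n-s)\;\leq\; s-\frac{s(s+1)}{2n}\;=\;\frac{n-1}{2}-\frac{(n-s)(n-s-1)}{2n}\;\leq\;\frac{n-1}{2}.
\]
The last step holds because $n-s$ is an integer. This recovers the additive error $n/2$ of~\cite{CKRSS}.

\section{One reduction for both hardness results}\label{sec:hard}

We now turn to the two lower bounds that accompany Theorem~\ref{thm:main}.

\begin{theorem}[{\cite[Theorems~4 and~5]{CKRSS}}]\label{thm:hard}
Both of the following tasks are NP-hard:
\begin{enumerate}
\item[(a)] deciding whether $\opt>0$;
\item[(b)] for any constant $\delta\in(0,1/24)$, finding a strategy whose Stackelberg payoff is at least $\opt-(1/24-\delta)\,n$.
\end{enumerate}
\end{theorem}

An instance $H$ of \textsc{Max-3-Lin(2)} is a list of $m$ linear equations modulo $2$, each in three distinct variables. Let $\sat(H)$ be the largest number of them that one assignment satisfies.

\begin{theorem}[H\aa stad~\cite{Hastad}]\label{thm:hastad}
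For every constant $\varepsilon\in(0,1/4)$, it is NP-hard to distinguish instances with $\sat(H)\geq(1-\varepsilon)m$ from instances with $\sat(H)\leq(1/2+\varepsilon)m$.
\end{theorem}

Let $d_w$ be the number of equations that contain the variable $w$, so that $\sum_w d_w=3m$. For an integer $t$ with $0\leq t\leq m$, we build in polynomial time a game $\Gamma(H,t)$ with $n=12m+t$.
\begin{itemize}
\item Each variable $w$ has two groups $X_{w,0}$ and $X_{w,1}$ of $2d_w$ riders each. There are also $t$ \emph{extra} riders.
\item The leader has a set $Y_w$ of $2d_w$ robotaxis for each variable $w$, at distance $2$ from the riders in $X_{w,0}\cup X_{w,1}$. It also has $6m+t$ further robotaxis.
\item The follower has a \emph{stealer} for each equation and each of the four assignments to its three variables that satisfy it. A stealer that sets $w$ to $a$ is at distance $2$ from the riders in $X_{w,a}$, and every stealer is at distance $1$ from the extra riders. The follower's other $8m+t$ robotaxis are \emph{universal} and are at distance $1$ from all riders.
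\item All remaining distances are $3$.
\end{itemize}
The distances lie in $\{1,2,3\}$, so they extend to a metric. In $G(M)$, the universal robotaxis are adjacent to all riders, and the extra riders are adjacent to all of $Z$. A rider $i\in X_{w,a}$ is adjacent to a stealer exactly when the stealer sets $w$ to $a$ and $M(i)\notin Y_w$.

\begin{lemma}\label{lem:reduction}
In the game $\Gamma(H,t)$, we have $\opt=\max\{0,\sat(H)-t\}$.
\end{lemma}

\begin{proof}
The smallest vertex cover of $G(M)$ that meets $Z$ in $Z\setminus W$ is $(Z\setminus W)\cup N_M(W)$. By K\H{o}nig's theorem,
\[
\opt=\max_{M}\ \max_{W\subseteq Z}\ \bigl(|W|-|N_M(W)|\bigr).
\]
For the lower bound, take an optimal assignment $(a_w)$ of $H$. Let $M$ match $Y_w$ to $X_{w,a_w}$ for every $w$, and complete it arbitrarily. Let $W$ consist of the $\sat(H)$ stealers that agree with the assignment. Only extra riders can lie in $N_M(W)$, so $\opt\geq\sat(H)-t$. Clearly, $\opt\geq 0$ as well.

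For the upper bound, fix $M$ and $W$. If $W$ is empty or contains a universal robotaxi, then $|W|-|N_M(W)|\leq 0$. Otherwise, let $C$ be the set of variables that receive both values from the stealers in $W$. For $w\in C$, at least $2d_w$ of the $4d_w$ riders of $w$ are not matched to $Y_w$, and all of these lie in $N_M(W)$. So do the extra riders. Hence
\[
|N_M(W)|\geq t+\sum_{w\in C}2d_w.
\]
Now delete from $W$ every stealer that sets some variable of $C$ to $0$. In the whole game, exactly $2d_w$ stealers set a given variable $w$ to $0$. The surviving stealers agree with each other, so they belong to distinct equations that are satisfied by a common assignment. Hence
\[
|W|\leq\sat(H)+\sum_{w\in C}2d_w.
\]
Subtracting the two bounds gives $|W|-|N_M(W)|\leq\sat(H)-t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
For (a), take $\varepsilon=1/8$ and $t=\lfloor 5m/8\rfloor$. By Lemma~\ref{lem:reduction}, $\opt$ is positive in the first case of Theorem~\ref{thm:hastad} and zero in the second.

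For (b), take $\varepsilon=3\delta$ and $t=0$, so that $n=12m$ and $\opt=\sat(H)$. The values of $\opt$ in the two cases differ by at least $(1/2-2\varepsilon)m=(1/24-\delta/2)n>(1/24-\delta)n$. The payoff of a strategy as in (b) can be computed in polynomial time, and it exceeds $(1/2+\varepsilon)m$ in the first case only.
\end{proof}

\section{Conclusion and open problems}\label{sec:open}

The approximation guarantee for deterministic Stackelberg strategies is the sum of the threshold inequalities~\eqref{eq:threshold}, and this sum determines the exact worst-case relation between the algorithm's payoff and the value of the relaxation.

The question raised in~\cite{CKRSS} of the best additive error achievable in polynomial time remains open; the known bounds are still about $n/24$ and $n/2$. The gap instance with $s=n$ has $\opt=0$ and $\optlp=(n-1)/2$, so a better algorithm would have to be analyzed against a benchmark other than $\optlp$.

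\end{document}
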